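\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbf B}
\newcommand{\HH}{\mathcal H}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The half-equator Bernstein theorem via plane sections]
{A short proof of the half-equator Bernstein theorem via plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that hyperplanes are the only complete oriented embedded minimal
hypersurfaces of $\R^{n+1}$ that have Euclidean volume growth and whose normals
stay away from a closed half-equator. We derive this from the monotonicity
formula by cutting the hypersurface into plane curves. The proof uses no
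regularity theory, and it applies to immersed hypersurfaces as well.
\end{abstract}

\maketitle

\section{Introduction}

An entire minimal graph in $\R^{n+1}$ is flat when $n\le7$, by work that began
with Bernstein and was completed by Simons \cite{Si}. It need not be flat when
$n\ge8$ \cite{BDG}. Rigidity returns in every dimension if the Gauss image is
restricted. Moser \cite{M} treated graphs of bounded slope. Solomon \cite{So1}
treated area-minimizing hypersurfaces whose regular part has first Betti number
zero and whose normals stay away from a great sphere of codimension two.

Jost-Xin-Yang \cite{JXY} considered minimal hypersurfaces, not necessarily
minimizing, whose normals stay away from the closed half-equator
$$\overline{\Sp}^{n-1}_+=\{\xi\in\Sp^n|\ \xi_1=0,\ \xi_2\ge0\}.$$
They obtained flatness in the complete embedded case from Euclidean volume growth
and a Neumann-Poincar\'e inequality on all extrinsic balls. Yang \cite{Y} relaxed
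the condition on the Gauss image and needed the inequality only on balls about
one point. Ding \cite{D} then showed that the inequality need not be assumed at
all. His proof, the only one in general dimension that we know of, has four
stages. The first is a rigidity theorem for the case of a planar tangent cone at
infinity, based on Simons' inequality and the method of Ecker-Huisken \cite{EH}.
The second is a regularity theorem near hyperplanes of any multiplicity. The
third excludes unions of half-hyperplanes by the argument of Schoen-Simon
\cite{SS}, and the last is a dimension reduction.

We give a proof of Ding's theorem that needs none of these stages. It does not
use embeddedness either, so we state the result for immersions. Hypersurfaces
are smooth, connected and without boundary, and $n\ge2$. We write $\B_R$ for the
open ball of radius $R$ about $0\in\R^{n+1}$. An immersion $X:M^n\to\R^{n+1}$ has
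\emph{Euclidean volume growth} if, for some constant $\alpha$,
\begin{equation}\label{vol}
\Vol(M_R)\le\alpha R^n\quad\text{for all }R\ge1,\qquad
\text{where }M_R=X^{-1}(\B_R).
\end{equation}
This property does not depend on the choice of origin.

\begin{theorem}\label{main}
Let $X:M^n\to\R^{n+1}$ be a complete oriented minimal immersion with Euclidean
volume growth, whose Gauss image is disjoint from some neighborhood of
$\overline{\Sp}^{n-1}_+$. Then $X$ is an isometry onto an affine hyperplane.
\end{theorem}

The idea is to cut $M$ by the planes parallel to the $x_1x_2$-plane. A bounded
subharmonic function shows that the curvature of $M$ is small on average at large
scales, so from far away $M$ looks like a superposition of hyperplanes. Each of
these hyperplanes contributes one line to each plane section. But the cutting
planes are uniformly transverse to $M$, and this forces every section to be a
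\emph{connected} curve. A connected curve of small total curvature can account
for only one line. Hence $M$ has density one at infinity, and flatness follows
from monotonicity, as in Fleming's argument \cite{F}.

The use of the sections to bound the density is the new step; the tools are
known. The subharmonic function of Section 2 is, up to constants, the one in
\cite[Lemma 2.1]{D}, which builds on \cite{JXY}. Deducing energy decay from such
a function is familiar from the theory of harmonic maps. Section 3 uses
Ehresmann's horizontal lifts \cite{E} and the classical bound of length by total
curvature (see \cite{C}). The test functions of Section 4, and the principle that
vanishing weak curvature produces planes, come from Hutchinson's work
\cite{H1,H2}. We prove what we need of all these. Beyond basic differential
geometry and measure theory, we quote only the monotonicity formula \eqref{mono}.

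\section{A bounded subharmonic function and decay of curvature}

Throughout the paper $X$ is as in Theorem \ref{main}, with unit normal $\nu$ and
second fundamental form $A$. The gradient and Laplacian of $M$ are $\nabla$ and
$\Delta$, and $\omega_k$ is the volume of the unit ball of $\R^k$. We fix an
arbitrary point $p_0\in M$ and translate so that $X(p_0)=0$.

On $\Sp^n\setminus\overline{\Sp}^{n-1}_+$ define smooth functions $r\in(0,1]$ and
$\theta\in(0,2\pi)$ by
$$(\xi_1,\xi_2)=(r\sin\theta,r\cos\theta).$$
By hypothesis $\nu(M)$ lies in a compact set
$K\subset\Sp^n\setminus\overline{\Sp}^{n-1}_+$. Put $\delta=\min_Kr\in(0,1]$.
Functions on $K$ are also regarded as functions on $M$, by composition with $\nu$.

\begin{lemma}\label{sub}
There is a bounded smooth function $v\ge1$ on $M$ with $\Delta v\ge|A|^2$.
\end{lemma}

\begin{proof}
Since $M$ is minimal, $\Delta\nu=-|A|^2\nu$. For $\nu_2+i\nu_1=re^{i\theta}$ this
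equation reads (compare \cite{So2,Y})
$$\Delta r=r\left(|\nabla\theta|^2-|A|^2\right),\qquad L\theta=0,
\qquad\text{where }L=\Delta+\frac2r\lan\nabla r,\nabla\,\cdot\,\ran.$$
As $L(1/r)=-r^{-2}\Delta r$, the bounded positive function
$\phi=\frac1r+\frac{\theta^2}{2\delta}$ satisfies
$$L\phi=\frac{|A|^2}r+\left(\frac1\delta-\frac1r\right)|\nabla\theta|^2\ge|A|^2.$$
Put $\lambda=2\delta^{-2}\ge2$. From $|\nabla r|\le|\nabla\nu|=|A|$ we get
$$\Delta\phi\ge|A|^2-\frac2\delta|A||\nabla\phi|
\ge\frac12|A|^2-\lambda|\nabla\phi|^2.$$
Thus $v=e^{\lambda\phi}$ satisfies
$\Delta v=\lambda v\left(\Delta\phi+\lambda|\nabla\phi|^2\right)\ge|A|^2$.
\end{proof}

We recall why \eqref{vol} makes $X$ proper. Let $V(\rho)$ be the volume of the
geodesic ball of radius $\rho$ about a point $p$. Integrating
$\Delta|X-X(p)|^2=2n$ over this ball gives $nV(\rho)\le\rho V'(\rho)$ for almost
every $\rho$, so $V(1)\ge\omega_n$. If $M_R$ were unbounded in $M$, then $M_{R+1}$
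would contain infinitely many disjoint unit geodesic balls, contrary to
\eqref{vol}. By completeness, each $M_R$ therefore has compact closure.

We can now use the monotonicity formula with a weight
\cite[Proposition 1.15]{CM}, letting the inner radius there tend to zero. For a
smooth function $f$ on $M_R$ and $0<t<R$, it states that
\begin{equation}\label{mono}
\begin{aligned}
t^{-n}\int_{M_t}f={}&\omega_n\sum_{X(p)=0}f(p)
+\int_{M_t}f\,\frac{\lan X,\nu\ran^2}{|X|^{n+2}}\\
&+\frac12\int_0^t\rho^{-n-1}
\left(\int_{M_\rho}\left(\rho^2-|X|^2\right)\Delta f\right)d\rho.
\end{aligned}
\end{equation}

\begin{lemma}\label{decay}
We have
$$\lim_{R\to\infty}R^{-n-2}\int_{M_R}\lan X,\nu\ran^2=0
\qquad\text{and}\qquad
\lim_{R\to\infty}R^{1-n}\int_{M_R}|A|=0.$$
\end{lemma}

\begin{proof}
Take $f=v$ in \eqref{mono}. The left side stays bounded as $t\to\infty$, so
$$\int_M\frac{\lan X,\nu\ran^2}{|X|^{n+2}}<\infty,\qquad
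\int_0^\infty\rho^{-n-1}
\left(\int_{M_\rho}\left(\rho^2-|X|^2\right)|A|^2\right)d\rho<\infty.$$
The first limit follows from the first bound by dominated convergence. In the
second integral, the contribution of $2R\le\rho\le3R$ tends to zero and is at
least $3^{-n}R^{2-n}\int_{M_R}|A|^2$. By \eqref{vol} and the Cauchy-Schwarz
inequality,
\[
R^{1-n}\int_{M_R}|A|\le
\left(\alpha R^{2-n}\int_{M_R}|A|^2\right)^{1/2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Plane sections of minimal hypersurfaces}

Identify $\R^{n-1}$ with $\{x_1=x_2=0\}\subset\R^{n+1}$, and let $P$ be the
orthogonal projection onto it. Put
$$Y=P\circ X:M\to\R^{n-1},\qquad\Gamma_y=Y^{-1}(y).$$
The gradients of the components of $Y$ have Gram matrix $I-P\nu\otimes P\nu$,
whose determinant is $1-|P\nu|^2=r^2$. So $Y$ is a submersion, and the coarea
formula gives
\begin{equation}\label{coarea}
\int_Mrf=\int_{\R^{n-1}}\left(\int_{\Gamma_y}f\,ds\right)dy
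\end{equation}
for Borel functions $f\ge0$. Each section $\Gamma_y$ is a smooth one-dimensional
manifold with unit tangent $\tau=(\cos\theta,-\sin\theta,0,\dots,0)$. Since
$r|\nabla\theta|\le|\nabla\nu|$, its curvature satisfies
\begin{equation}\label{curv}
|d\tau/ds|\le|\nabla\theta|\le|A|/\delta.
\end{equation}

For $a\in\R^{n-1}$ and $\xi\in K$, define
$$W_a(\xi)=a-\frac{\lan a,\xi\ran}{r(\xi)^2}\,(\xi_1,\xi_2,0,\dots,0).$$
Using $\lan a,\xi\ran^2\le(1-r^2)|a|^2$, we find
\begin{equation}\label{lift}
W_a(\xi)\perp\xi,\qquad PW_a(\xi)=a,\qquad|W_a(\xi)|\le|a|/\delta.
\end{equation}

Let $\Omega_R$ be the connected component of $M_R$ that contains $p_0$, and put
$\Lambda=1+2/\delta$. The following observation is the heart of the proof.

\begin{lemma}\label{conn}
For $|y|<R$, the set $\Gamma_y\cap\Omega_R$ lies in a single connected component
of $\Gamma_y\cap M_{\Lambda R}$.
\end{lemma}

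\begin{proof}
By \eqref{lift}, $W_a(\nu)$ is a bounded tangent vector field on the complete
manifold $M$. Its time-one flow $\Phi_a(p)$ is therefore defined for all $(a,p)$
and depends continuously on $(a,p)$. Moreover,
$$Y(\Phi_a(p))=Y(p)+a,\qquad|X(\Phi_a(p))-X(p)|\le|a|/\delta.$$
Hence $\Pi(p)=\Phi_{y-Y(p)}(p)$ is a continuous map from $M$ to $\Gamma_y$ that
fixes every point of $\Gamma_y$. On $\Omega_R$ we have $|y-Y|<2R$. So
$\Pi(\Omega_R)$ is a connected subset of $\Gamma_y\cap M_{\Lambda R}$, and it
contains $\Gamma_y\cap\Omega_R$.
\end{proof}

\begin{lemma}\label{slab}
For every $0<\epsilon<1$,
$$\limsup_{R\to\infty}R^{-n}\int_{\Omega_R\cap\{|Y|<\epsilon R\}}r
\le2\omega_{n-1}\epsilon^{n-1}.$$
\end{lemma}

\begin{proof}
Suppose that $\Gamma_y$ meets $\Omega_R$. Parametrize the component given by Lemma
\ref{conn} bijectively by arclength in the direction of $\tau$, using a half-open
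interval if it is a circle. If $s_1<s_2$ are the parameters of two points of
$\Omega_R$, then $dX/ds=\tau$ and \eqref{curv} give
$$s_2-s_1=\lan X,\tau\ran\Big|_{s_1}^{s_2}
-\int_{s_1}^{s_2}\left\lan X,\frac{d\tau}{ds}\right\ran ds
\le2R+\frac{\Lambda R}\delta\int_{\Gamma_y\cap M_{\Lambda R}}|A|\,ds.$$
The measure of a subset of $\R$ is at most its diameter, so the right side bounds
the total length of $\Gamma_y\cap\Omega_R$. Integrate over $|y|<\epsilon R$. By
\eqref{coarea} and $r\le1$,
$$\int_{\Omega_R\cap\{|Y|<\epsilon R\}}r
\le2\omega_{n-1}\epsilon^{n-1}R^n+\frac{\Lambda R}\delta\int_{M_{\Lambda R}}|A|.$$
The last term is $o(R^n)$ by Lemma \ref{decay}.
\end{proof}

\section{Bernstein theorem via the density at infinity}

For $R\ge1$, record the position and the normal of the rescaled $\Omega_R$ in the
measure $\mu_R$ on $\B_1\times K$ given by
$$\int F\,d\mu_R=R^{-n}\int_{\Omega_R}F(X/R,\nu).$$
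These measures have mass at most $\alpha$. So along some sequence $R_j\to\infty$
they converge to a finite measure $\mu$, in duality with $C_c(\B_1\times K)$. For
$\xi\in K$, let $D_\xi=\xi^\perp\cap\B_1$ be the flat unit disk with normal $\xi$.

\begin{lemma}\label{disks}
There is a finite measure $\sigma$ on $K$ such that, for all Borel functions
$F\ge0$,
$$\int F\,d\mu=\int_K\left(\int_{D_\xi}F(x,\xi)\,d\HH^n(x)\right)d\sigma(\xi).$$
\end{lemma}

\begin{proof}
The first limit in Lemma \ref{decay} gives
\begin{equation}\label{support}
\int\lan x,\xi\ran^2\,d\mu=0.
\end{equation}
Let $f\in C_c^\infty(\B_1)$ and $\psi\in C^\infty(\Sp^n)$, and write
$\nabla^\xi f$ for the projection of the Euclidean gradient of $f$ onto
$\xi^\perp$. Since $X$ is proper, the function $u=f(X/R)\psi(\nu)$ on $\Omega_R$
has compact support. Hence, as vectors in $\R^{n+1}$,
$\int_{\Omega_R}\nabla u=-\int_{\Omega_R}u\,\Delta X=0$. Expanding $\nabla u$ and
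multiplying by $R^{1-n}$, we obtain
$$\left|\int\psi(\xi)\,\nabla^\xi f(x)\,d\mu_R\right|
=R^{1-n}\left|\int_{\Omega_R}f(X/R)\,\nabla(\psi\circ\nu)\right|
\le C_{f,\psi}\,R^{1-n}\int_{M_R}|A|.$$
The second limit in Lemma \ref{decay} now gives
\begin{equation}\label{const}
\int\psi(\xi)\,\nabla^\xi f(x)\,d\mu=0.
\end{equation}

Disintegrate $\mu$ with respect to $\xi$ (see \cite[Theorem 2.28]{AFP}). That is,
write $d\mu=dm_\xi(x)\,d\sigma(\xi)$, where $\sigma$ is a finite measure on $K$ and
each $m_\xi$ is a measure on $\B_1$, normalized to have mass $\omega_n$. By
\eqref{support}, $m_\xi$ is carried by $D_\xi$ for $\sigma$-almost every $\xi$.
Apply \eqref{const} to all $\psi$ and to a countable $C^1$-dense set of functions
$f$. It follows that, for $\sigma$-almost every $\xi$,
$$\int\nabla^\xi f\,dm_\xi=0\qquad\text{for all }f\in C_c^\infty(\B_1).$$
Thus $m_\xi$, as a distribution on the disk $D_\xi$, has zero gradient, and so is a
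constant multiple of $\HH^n$ on $D_\xi$. The constant is $1$ by our normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\sigma(K)\le1$. Let $0<\epsilon<\delta$ and $\xi\in K$. For
$|y|<\epsilon$, the line $\xi^\perp\cap P^{-1}(y)$ passes through the point
$W_y(\xi)\in\B_{\epsilon/\delta}$. So it meets $\B_1$ in a segment of length at
least $2(1-\epsilon/\delta)$. Formula \eqref{coarea}, for the hyperplane
$\xi^\perp$ in place of $M$, gives
$$\int_{D_\xi\cap\{|Px|<\epsilon\}}r(\xi)\,d\HH^n
\ge2\left(1-\frac\epsilon\delta\right)\omega_{n-1}\epsilon^{n-1}.$$
By Lemma \ref{disks}, lower semicontinuity of mass on the open set
$\{|Px|<\epsilon\}$, and Lemma \ref{slab},
$$2\left(1-\frac\epsilon\delta\right)\omega_{n-1}\epsilon^{n-1}\sigma(K)
\le\int_{\{|Px|<\epsilon\}}r\,d\mu
\le\liminf_{j\to\infty}\int_{\{|Px|<\epsilon\}}r\,d\mu_{R_j}
\le2\omega_{n-1}\epsilon^{n-1}.$$
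Dividing by $\epsilon^{n-1}$ and letting $\epsilon\to0$ yields $\sigma(K)\le1$.

Put $U_j=\Omega_{R_j}\cap M_{R_j/2}$. By upper semicontinuity of mass on compact
sets,
$$\limsup_{j\to\infty}\,(R_j/2)^{-n}\Vol(U_j)
\le2^n\mu\left(\overline{\B}_{1/2}\times K\right)
=\omega_n\sigma(K)\le\omega_n.$$
On the other hand, the characteristic function of $\Omega_{R_j}$ is locally
constant on $M_{R_j}$. Taking it as $f$ in \eqref{mono}, with $t=R_j/2$, we get
$$(R_j/2)^{-n}\Vol(U_j)\ge\omega_n+\int_{U_j}\frac{\lan X,\nu\ran^2}{|X|^{n+2}}.$$
Since $M$ is connected, the sets $U_j$ exhaust $M$. Therefore
$\lan X,\nu\ran\equiv0$.

The point $p_0$ that we moved to the origin was arbitrary, so we have proved that
$$\lan X(q)-X(p),\nu(q)\ran=0\qquad\text{for all }p,q\in M.$$
Fixing $q$ shows that $X(M)$ lies in an affine hyperplane. Then $X$ is a local
isometry from a complete connected manifold to this hyperplane. Hence it is a
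covering map, and so an isometry.
\end{proof}

\noindent\textbf{Remark.} The hypothesis on the Gauss image was used only through
two facts: $r\ge\delta$ on $M$, and $\theta$ has a bounded continuous branch on
$M$. So the theorem also holds when the Gauss image lies in a compact subset of
any simply connected open subset of $\Sp^n\setminus\{\xi_1=\xi_2=0\}$. Such
regions were studied in \cite{Y} under a Neumann-Poincar\'e inequality.

\end{document}
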